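# Sharp time-domain error estimates for impedance boundary conditions of every order on strongly absorbing obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the wave equation with damping $\varepsilon^{-2}$ inside a smooth bounded obstacle. We construct stable impedance boundary conditions of every order $\ell$ and prove that their error is $O(\varepsilon^{\ell+1})$ in the energy norm of the whole exterior domain. The obstacle may have any shape, in any dimension $d\ge2$. For sources in $H^r_tL^2_x$ supported away from the obstacle, the worst-case error is exactly of order $\varepsilon^{\min(2r,\ell+1)}$. The previous time-domain result covered $\ell\le1$, star-shaped obstacles and regions away from the boundary, and required at least eight derivatives of the source.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a nonempty bounded open set with $C^\infty$ boundary $\Gamma$, and let $D=\mathbb R^d\setminus\overline\Omega$. Neither set need be connected. The unit normal $n$ points into $\Omega$. Functions may be complex valued.

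Let $0<\varepsilon\le1$, and let $f\in L^2(\mathbb R\times D)$ vanish for $t<0$. Extend $f$ by zero to $\Omega$, and let $u^\varepsilon$ solve
$$
\partial_t^2u^\varepsilon-\Delta u^\varepsilon+\varepsilon^{-2}\mathbf 1_\Omega\,\partial_tu^\varepsilon=f\quad\text{in }\mathbb R\times\mathbb R^d,\qquad u^\varepsilon=0\ \text{ for }t<0 .
$$
A generalized impedance boundary condition replaces the obstacle by a condition on $\Gamma$:
$$
\partial_t^2u_\ell-\Delta u_\ell=f\ \text{ in }D,\qquad \partial_nu_\ell+Y(\partial_t)u_\ell=0\ \text{ on }\Gamma,\qquad u_\ell=0\ \text{ for }t<0. \tag{1.1}
$$
Here $Y(\partial_t)$ is the causal operator with Laplace symbol $Y(s)$. The condition of order $0$ is the Dirichlet condition. The standard condition of order $1$ is Leontovich's, $Y(s)=\sqrt s/\varepsilon$. We measure errors in the norm
$$
\|u(t)\|_E^2=\|\nabla u(t)\|_{L^2(D)}^2+\|\partial_tu(t)\|_{L^2(D)}^2 .
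$$

### 1.1 Previous results

Haddar, Joly and Nguyen [HJN] proved errors $O(\varepsilon^{\ell+1})$ for $\ell\le3$ at a fixed frequency, for $d=3$. The dependence of their constants on the frequency is not explicit.

To my knowledge, the best time-domain result is that of H.-M. Nguyen and L. V. Nguyen [NN, Theorem 1]. It assumes $d\in\{2,3\}$, $\ell\in\{0,1\}$, $\Omega$ star-shaped, and $f$ smooth and supported in a fixed bounded set. For $D'\Subset D$ it gives
$$
\|u^\varepsilon-u_\ell\|_{L^\infty(0,T;H^1(D'))}\le C\varepsilon^{\ell+1}\|f\|_{H^m(\mathbb R_+\times\mathbb R^d)} .
$$
Here $m=13$ for $\ell=0$ and $m=16$ for $\ell=1$. If $C$ may depend on the distance from the source to $\Omega$, then $m=8$ and $m=9$ suffice. The optimal estimates for orders $2$ and $3$ are left open in [NN].

Banjai, Lubich and Nick [BLN] later proved well-posedness for the time-domain conditions of orders $1$ and $2$. Their error analysis concerns the numerical discretization of these conditions.

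### 1.2 Admissible conditions

Fix $a>0$ so small that $x=y+\nu n(y)$, with $y\in\Gamma$ and $|\nu|<3a$, are coordinates near $\Gamma$. Put $D_a=\{-a<\nu<0\}$. Let $S=-\nabla_\Gamma n$, so that $S=I$ for the unit ball, and set
$$
\mathcal H=\tfrac12\operatorname{tr}S,\qquad \mathcal C=\tfrac12\mathcal H^2-\tfrac14\operatorname{tr}(S^2).
$$
For $\operatorname{Re}s>0$ put
$$
\delta=\varepsilon/\sqrt s,\qquad \kappa=(1+|s|^2)^{1/2},\qquad \eta=|\delta|\kappa .
$$
Thus $|\arg\delta|<\pi/4$. For $k\in\mathbb Z$ we use the norms
$$
\|b\|_k=\|(\kappa^2-\Delta_\Gamma)^{k/2}b\|_{L^2(\Gamma)},\qquad [b]_k=|\delta|^k\|b\|_k .
$$

The interior Dirichlet-to-Neumann map has a formal expansion $\delta^{-1}\sum_j\delta^jP_j(s)$. The $P_j$ are differential operators on $\Gamma$, defined in §4. The first three are
$$
P_0=1,\qquad P_1=-\mathcal H,\qquad P_2=\tfrac12(s^2-\Delta_\Gamma)+\mathcal C. \tag{1.2}
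$$
Write $Q_j=\sum_{i=1}^{j-1}\delta^iP_i$, so that $Q_1=0$.

**Definition.** Condition (1.1) is *admissible of order $\ell\ge1$* if $Y=\delta^{-1}(I+K)$, where $K=K_\varepsilon(s)$ has the following properties for some constants $c_0,C_0\ge0$ independent of $\varepsilon$.

* **(A1)** On $\operatorname{Re}s>c_0\varepsilon^2$, $K$ is a holomorphic family of bounded operators on $L^2(\Gamma)$, and $\|K\|\le2/3$.
* **(A2)** If also $\eta\le1$, then $[(K-Q_j)b]_k\le C_0[b]_{k+j}$ for $1\le j\le\ell$ and $k=0,1$.

The admissible condition of order $0$ is the Dirichlet condition, with $c_0=0$. All these problems are well posed (§2).

### 1.3 New results

**Theorem 1 (error estimate).** *Fix an admissible condition of order $\ell\ge0$, and let $m=\ell+3$. There are constants $C,N$, depending only on $\Omega,a,\ell,C_0$, with the following property. If $T>0$, $c_0\varepsilon^2(1+T)<1$ and $0\le r\le(\ell+1)/2$, then*
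$$
\sup_{0\le t\le T}\|(u^\varepsilon-u_\ell)(t)\|_E\le C(1+T)^N\varepsilon^{2r}\Big(\|f\|_{H^r(\mathbb R;L^2(D))}+\|f\|_{H^{r-m}(\mathbb R;H^m(D_a))}\Big). \tag{1.3}
$$

Integrating in time gives the same bound in $H^1(D)$. Taking $r=(\ell+1)/2$, the error is at most $C_T\varepsilon^{\ell+1}\|f\|_{H^{\ell+3}(\mathbb R\times D)}$. If $f$ vanishes in $D_a$, the error is at most
$$
C_T\,\varepsilon^{\ell+1}\|f\|_{H^{(\ell+1)/2}(\mathbb R;L^2(D))}.
$$

**Theorem 2 (conditions of every order).**

*(a) For $\ell\ge1$ let $q=\lceil\ell/2\rceil$, and define*
$$
\phi(z)=\Big(1-\Big(\frac z{1+z}\Big)^q\Big)^q,\qquad
\Phi=\phi(M\varepsilon^2s)\,\phi\big(M\varepsilon^2s^{-1}(1-\Delta_\Gamma)\big),\qquad K=\Phi Q_\ell. \tag{1.4}
$$
*For a sufficiently large constant $M=M(\Omega,\ell)$, this condition is admissible of order $\ell$ with $c_0=0$. For all $t>0$ and all $\varepsilon$,*
$$
\|u_\ell(t)\|_E^2\le e\,t\,\|f\|_{L^2((0,t)\times D)}^2 .
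$$

*(b) For some $c_0=c_0(\Omega)$, each of the conditions*
$$
\partial_nu+\varepsilon^{-1}\partial_t^{1/2}u-\mathcal Hu=0,\qquad\quad
u+\big(\varepsilon\partial_t^{-1/2}+\varepsilon^2\mathcal H\partial_t^{-1}\big)\partial_nu=0
$$
*is admissible of order $2$. The following condition, with one causal auxiliary unknown $\psi$ on $\Gamma$, is admissible of order $3$:*
$$
\begin{aligned}
&\partial_nu+\varepsilon^{-1}\partial_t^{1/2}\big(u+\tfrac12\psi\big)-\mathcal Hu+\varepsilon\,\mathcal C\,\partial_t^{-1/2}u=0,\\
&(\partial_t^2+\varepsilon^{-2}\partial_t-\Delta_\Gamma)\psi=(\partial_t^2-\Delta_\Gamma)u .
\end{aligned}
$$

For $\ell=1$, (1.4) is Leontovich's condition. For every $\ell$, clearing denominators turns (1.4) into a relation involving only powers of $\partial_t^{1/2}$ and tangential differential operators.

To state sharpness, fix $T\ge3a$. Let $\operatorname{Err}_r(\varepsilon)$ be the supremum of the left side of (1.3) over all $f\in C_c^\infty((0,\infty)\times D)$ that vanish in $D_a$ and satisfy $\|f\|_{H^r(\mathbb R;L^2(D))}=1$.

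**Theorem 3 (sharpness).** *For every $\Omega$, every $r\ge0$ and all small $\varepsilon$, the following hold with $c>0$ independent of $\varepsilon$.*

*(a) Every admissible condition has $\operatorname{Err}_r(\varepsilon)\ge c\,\varepsilon^{2r}$.*

*(b) For the Dirichlet condition and for the conditions (1.4),*
$$
c\,\varepsilon^{\min(2r,\ell+1)}\le\operatorname{Err}_r(\varepsilon)\le c^{-1}\varepsilon^{\min(2r,\ell+1)} .
$$

The comparison with [NN], at the rate $\varepsilon^{\ell+1}$, is as follows.

| | [NN] | This paper |
|---|---|---|
| Order | $0,1$ | every $\ell\ge0$ |
| Smooth obstacle | star-shaped, $d=2,3$ | arbitrary, $d\ge2$ |
| Region of the estimate | compact subsets of $D$ | all of $D$ |
| Derivatives of a general source | $13$, $16$ | $\ell+3$ |
| Derivatives of a source away from $\Gamma$ | $8$, $9$ | $(\ell+1)/2$, in time only; optimal |

I do not claim that $N$ or $m=\ell+3$ is optimal.

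The proof works on the line $\operatorname{Re}s=1/(1+T)$, where trapping causes no difficulty. The expansion parameter is $\eta\approx\varepsilon|s|^{1/2}$. For $\eta\le1$, a Rellich identity shows that each step of the expansion gains a full factor $\eta$. For $\eta>1$, the energy inequality suffices.

Several tools are borrowed. The Laplace-domain energy method goes back to [BH], and the Rellich argument is the "hidden regularity" of [LLT]. The boundary-layer ansatz is that of [HJN]. The corrector for the normal derivative and the truncation argument in Lemma 4 follow [NN]. Rational stabilization of boundary conditions appears in [EM] and [HJN].

## 2. Well-posedness and energy estimates

Fix $\sigma>c_0\varepsilon^2$. For a Hilbert-space-valued function $w$, write $\hat w(s)=\int_{\mathbb R}e^{-st}w(t)\,dt$ and
$$
\|w\|_\sigma^2=\|\hat w\|_\sigma^2:=\int_{\mathbb R}e^{-2\sigma t}\|w(t)\|^2dt=\frac1{2\pi}\int_{\mathbb R}\|\hat w(\sigma+i\omega)\|^2d\omega .
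$$
After transformation, each of our problems has the following form: find $v\in\mathcal V$ such that
$$
s^2(v,\varphi)+(\nabla v,\nabla\varphi)+(A(s)\,s\gamma v,\gamma\varphi)_{\mathcal Z}=(F,\varphi)+(\rho,\gamma\varphi)_{\mathcal Z}\qquad\forall\varphi\in\mathcal V. \tag{2.1}
$$
There are four cases.

* **Exact problem.** $\mathcal V=H^1(\mathbb R^d)$, $\mathcal Z=L^2(\Omega)$, $\gamma$ is restriction, and $A=\alpha=\varepsilon^{-2}$.
* **Impedance problem.** $\mathcal V=H^1(D)$, $\mathcal Z=L^2(\Gamma)$, $\gamma$ is the trace, $A=Y/s$, and $\alpha=(25|\delta s|)^{-1}$. Here $\rho=(\partial_n+Y)v$.
* **Neumann problem.** As in the impedance problem, but $A=\alpha=0$.
* **Dirichlet problem.** As in the Neumann problem, but $\mathcal V=H^1_0(D)$.

In each case $A$ is bounded and holomorphic on $\operatorname{Re}s\ge\sigma$, and $\operatorname{Re}(Az,z)\ge\alpha\|z\|^2$. In the impedance case this follows from (A1), since $|\arg(\delta s)|<\pi/4$ and $1/\sqrt2-2/3>1/25$.

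Taking $\varphi=sv$ on $\operatorname{Re}s=\sigma$ gives
$$
\sigma\big(\|\nabla v\|^2+|s|^2\|v\|^2\big)+\alpha\|s\gamma v\|_{\mathcal Z}^2\le\operatorname{Re}(F,sv)+\operatorname{Re}(\rho,s\gamma v)_{\mathcal Z}. \tag{2.2}
$$
The same computation shows that $\bar s$ times the form in (2.1) is coercive. So (2.1) is uniquely solvable by Lax–Milgram. The time-domain solution $u$ is defined by $\hat u=v$, with $F=\hat f$.

Suppose $\rho=0$ and $f\in L^2$ vanishes for $t<0$. Then $v$ is holomorphic in $s$. By (2.2) and the Paley–Wiener theorem, $u$ is independent of $\sigma$ and vanishes for $t<0$. For the problems considered in [NN], it is the unique weak solution used there.

**Lemma 4.** *The following hold for all $t\in\mathbb R$, whether or not the data are causal.*

*(a) If $\rho=0$ and $\|f\|_\sigma<\infty$, then $u\in C(\mathbb R;\mathcal V)\cap C^1(\mathbb R;L^2)$ and*
$$
e^{-2\sigma t}\|u(t)\|_E^2\le\frac1{2\sigma}\int_{-\infty}^te^{-2\sigma\tau}\|f(\tau)\|^2d\tau .
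$$

*(b) If $F=0$ and $\|\kappa^k\rho\|_\sigma<\infty$ for all $k$, then*
$$
e^{-2\sigma t}\|u(t)\|_E^2\le2\|\rho\|_\sigma\|s\gamma v\|_\sigma .
$$
*When $\alpha>0$, the right side is at most $2\|\rho\|_\sigma\|\rho/\alpha\|_\sigma$.*

*Proof.* Suppose first that $\|\kappa^kF\|_\sigma$ and $\|\kappa^k\rho\|_\sigma$ are finite for all $k$. By (2.2), all time derivatives of $u$ have finite weighted norm with values in $\mathcal V$. We may therefore test the equation with $e^{-2\sigma\tau}\partial_tu$.

Let $z=\gamma\partial_tu$, let $\check\rho$ be the inverse transform of $\rho$, and let $\mathcal E=\|\nabla u\|^2+\|\partial_tu\|^2$ on the domain of the problem. We obtain
$$
\tfrac12e^{-2\sigma t}\mathcal E(t)+\int_{-\infty}^te^{-2\sigma\tau}\big(\sigma\mathcal E+\operatorname{Re}(A(\partial_t)z,z)\big)d\tau
=\operatorname{Re}\int_{-\infty}^te^{-2\sigma\tau}\big((f,\partial_tu)+(\check\rho,z)\big)d\tau .
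$$
The operator $A(\partial_t)$ is causal, by Paley–Wiener. In the term containing it, we may thus replace $z$ by $z\mathbf 1_{\tau<t}$ and integrate over $\mathbb R$. By Plancherel, this term is nonnegative.

For (a), use $|(f,\partial_tu)|\le\sigma\mathcal E+\|f\|^2/(4\sigma)$, and pass to general $f$ by density. For (b), use Cauchy–Schwarz, and note that (2.2) gives $\alpha\|s\gamma v\|\le\|\rho\|$. ∎

**Convention.** From now on $\operatorname{Re}s=\sigma\in(0,1]$, unless stated otherwise. We write $X\lesssim X'$ if $X\le C\sigma^{-N}X'$, with $C,N$ independent of $\varepsilon$, $s$ and the data. A family $B$ of operators on $\Gamma$ has *weight $j$* if
$$
[Bb]_k\lesssim[b]_{k+j}\qquad\text{for all integers }k\ge0 .
$$
Weights add under composition.

## 3. The exterior Dirichlet problem

**Lemma 5.** *Let $v\in H^1(D)$ solve $(s^2-\Delta)v=F$ with $v|_\Gamma=b$. For every integer $k\ge0$,*
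$$
\|\partial_nv\|_k\lesssim\mathcal N_k:=\|b\|_{k+1}+\kappa^k\|F\|_{L^2(D)}+\|F\|_{H^k(D_a)} .
$$

*Proof.* By density, assume $b$ is smooth and $F\in C_c^\infty(\overline D)$. Then $v$ is smooth up to $\Gamma$. We use $\kappa\le\sqrt2|s|/\sigma$ and the equivalence, uniform in $\kappa\ge1$,
$$
\|b\|_k\asymp\sum_{j\le k}\kappa^{k-j}\|b\|_{H^j(\Gamma)}. \tag{3.1}
$$

*The case $k=0$.* Let $\mathbf e$ be a real, smooth, compactly supported vector field equal to $n$ on $\Gamma$. Put $w=\mathbf e\cdot\nabla v$ and $I=\|\nabla v\|^2+|s|^2\|v\|^2$. Integration by parts gives
$$
2\operatorname{Re}(-\Delta v,w)=-\|\partial_nv\|_0^2+\|\nabla_\Gamma b\|_{L^2(\Gamma)}^2+O(\|\nabla v\|^2),
$$
$$
2\operatorname{Re}(s^2v,w)=\operatorname{Re}(s^2)\Big(\|b\|_0^2-\int_D(\operatorname{div}\mathbf e)|v|^2\Big)-2\operatorname{Im}(s^2)\operatorname{Im}(v,w).
$$
Since $|\operatorname{Im}(s^2)|\le2|s|$, adding these identities yields
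$$
\|\partial_nv\|_0^2\le C\big(\|b\|_1^2+\|F\|^2+I\big).
$$
Inequality (2.2) for the Neumann problem gives
$$
I\le\sigma^{-2}\|F\|^2+2\sigma^{-1}\|\partial_nv\|_0\|b\|_1 .
$$
Combining the two by Young's inequality, we obtain
$$
\|\partial_nv\|_0+\|v\|_{H^1(D)}+\kappa\|v\|_{L^2(D)}\lesssim\|b\|_1+\|F\|_{L^2(D)}. \tag{3.2}
$$

*The case $k\ge1$.* Choose $a=a_0>a_1>\dots>a_{k+1}>a/2$. We claim that
$$
\kappa^{k+1-j}\|v\|_{H^j(D_{a_j})}\lesssim\mathcal N_k\qquad(0\le j\le k+1). \tag{3.3}
$$
For $j=0,1$ this follows from (3.2). For $j\ge2$, elliptic regularity for $\Delta v=s^2v-F$ gives
$$
\|v\|_{H^j(D_{a_j})}\le C\big(\kappa^2\|v\|_{H^{j-2}(D_{a_{j-1}})}+\|F\|_{H^{j-2}(D_a)}+\|b\|_{H^j(\Gamma)}+\|v\|_{H^1(D)}\big).
$$
By interpolation, $\kappa^{k-i}\|F\|_{H^i(D_a)}\le C\mathcal N_k$ for $i\le k$. So (3.3) follows by induction.

Let $\mathcal X$ be a product of $j$ smooth vector fields on $\Gamma$, where $1\le j\le k$. Extend the fields independently of $\nu$ near $\Gamma$, and cut them off inside $|\nu|<a/2$. Then
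$$
(s^2-\Delta)\mathcal Xv=\mathcal XF+[\mathcal X,\Delta]v,
$$
and the commutator has order at most $j+1$. Apply (3.2) to $\mathcal Xv$ and use (3.3). This gives $\kappa^{k-j}\|\mathcal X\partial_nv\|_0\lesssim\mathcal N_k$. The corresponding bound for $j=0$ is (3.2) itself. Finitely many fields span every tangent space of $\Gamma$, so (3.1) completes the proof. ∎

Let $Gb$ denote the solution with $F=0$, and put $\Lambda b=\partial_nGb$. Lemma 5 shows that
$$
\delta\Lambda\ \text{ has weight }1. \tag{3.4}
$$

## 4. The boundary layer

Say that a sum of terms $s^i\mathcal D$, with $\mathcal D$ a differential operator on $\Gamma$, has *degree at most $j$* if $i+\operatorname{ord}\mathcal D\le j$ in each term. Such an operator $P$ satisfies
$$
[\delta^jPb]_k\le C[b]_{k+j}\qquad(k\in\mathbb Z), \tag{4.1}
$$
uniformly in the whole half-plane $\operatorname{Re}s>0$. Indeed, $P$ is a finite sum of products of $j$ operators of degree at most one. For these, (4.1) follows from (3.1) when $k\ge0$, and by duality when $k\le-1$.

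In normal coordinates $dx=J\,dy\,d\nu$, with $J=\det(I-\nu S)$, and
$$
\Delta=\partial_\nu^2+h\,\partial_\nu+\Delta_\nu,\qquad h=\partial_\nu\log J .
$$
Here $\Delta_\nu$ is the Laplace–Beltrami operator of the parallel surface. Write the Taylor series as $h\sim\sum\nu^ih_i$ and $\Delta_\nu\sim\sum\nu^i\Delta^{(i)}$. Then $h_0=-2\mathcal H$, $h_1=-\operatorname{tr}(S^2)$ and $\Delta^{(0)}=\Delta_\Gamma$.

The transformed operator in $\Omega$ is $\mathcal L=\delta^{-2}+s^2-\Delta$. With $\zeta=\nu/\delta$,
$$
\delta^2\mathcal L=1-\partial_\zeta^2-\delta h\,\partial_\zeta-\delta^2(\Delta_\nu-s^2)\ \sim\ 1-\partial_\zeta^2-\sum_{i\ge1}\delta^iL_i, \tag{4.2}
$$
where
$$
L_1=h_0\partial_\zeta,\qquad L_2=\zeta h_1\partial_\zeta+\Delta_\Gamma-s^2,\qquad L_i=\zeta^{i-1}h_{i-1}\partial_\zeta+\zeta^{i-2}\Delta^{(i-2)}\quad(i\ge3).
$$

Given $b$ on $\Gamma$, set $w_0=e^{-\zeta}b$. For $j\ge1$, let $w_j$ be the unique function of the form $e^{-\zeta}\times(\text{polynomial in }\zeta)$ such that
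$$
(1-\partial_\zeta^2)w_j=\sum_{i=1}^jL_iw_{j-i},\qquad w_j|_{\zeta=0}=0. \tag{4.3}
$$
Define $P_jb=-\partial_\zeta w_j|_{\zeta=0}$. By induction, each coefficient of $w_j$ is an operator of degree at most $j$ applied to $b$. In particular $P_j$ has degree at most $j$, and $\delta^jP_j$ has weight $j$.

Multiplying (4.3) by $e^{-\zeta}$ and integrating gives
$$
P_jb=-\int_0^\infty e^{-\zeta}\sum_{i=1}^jL_iw_{j-i}\,d\zeta\qquad(j\ge1). \tag{4.4}
$$
One finds $w_1=\mathcal H\zeta e^{-\zeta}b$. For $j=2$, the right side of (4.3) is
$$
\big(-2\mathcal H^2(1-\zeta)+\zeta\operatorname{tr}(S^2)+\Delta_\Gamma-s^2\big)b\,e^{-\zeta}.
$$
These formulas give (1.2).

Fix $\chi\in C_c^\infty(-2a,2a)$ equal to $1$ on $[-a,a]$. Define functions in $\Omega$ by
$$
W_kb=\chi(\nu)\sum_{i=0}^k\delta^iw_i(y,\nu/\delta),\qquad \Pi b=\chi(\nu)\,\nu e^{-\nu/\delta}b(y).
$$
On $\Gamma$ they satisfy
$$
W_kb=b,\qquad \delta\,\partial_nW_kb=-\sum_{i\le k}\delta^iP_ib,\qquad \Pi b=0,\qquad\partial_n\Pi b=b. \tag{4.5}
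$$

**Lemma 6.** *If $|\delta|\le1$, then*
$$
\|\mathcal LW_kb\|_{L^2(\Omega)}\le C|\delta|^{-3/2}\big([b]_{k+1}+[b]_{k+2}\big),\qquad
\|\mathcal L\Pi b\|_{L^2(\Omega)}\le C|\delta|^{-1/2}\big([b]_0+[b]_2\big).
$$

*Proof.* For $\nu\ge0$ we have $\operatorname{Re}\zeta\ge|\zeta|/\sqrt2$. Hence each function $\zeta^pe^{-\zeta}$ has norm $O(|\delta|^{1/2})$ in $L^2(d\nu)$.

When applying (4.2) to $\delta^iw_i$, Taylor expand through the term $\delta^{k-i}L_{k-i}$. After summing over $i$, the expanded terms cancel by (4.3). The remainders are as follows.

* For $i<k$, the remainder operator is $\delta^{k-i+1}$ times an operator of degree at most $2\le k-i+1$.
* For $i=k$, it is $-\delta h\partial_\zeta-\delta^2(\Delta_\nu-s^2)$.

These operators may contain $\partial_\zeta$ and powers of $\zeta$, and their other coefficients are smooth in $(y,\nu)$. By (4.1), their total contribution to $\delta^2\mathcal LW_kb$ has norm at most $C|\delta|^{1/2}([b]_{k+1}+[b]_{k+2})$.

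Terms containing derivatives of $\chi$ are supported in $\nu\ge a$. Their norm is at most $Ce^{-c/|\delta|}\sum_{i\le k}[b]_i$. They obey the same bound, because $[b]_i\le|\delta|^{i-k-1}[b]_{k+1}$.

For the second estimate, apply the exact expression in (4.2) to $\Pi b=\delta\chi\zeta e^{-\zeta}b$, and use (4.1) in the same way. ∎

**Lemma 7.** *For every $\ell\ge0$, $P_\ell$ is a nonzero polynomial in $s$.*

*Proof.* Let $\theta=(1+\delta^2s^2)^{1/2}$, regarded as a formal series in $\delta$. Then $\delta^{-2}+s^2=(\delta/\theta)^{-2}$. Therefore
$$
\sum_j(\delta/\theta)^j\,w_j|_{s=0}(y,\theta\zeta)
$$
solves the same formal problem as $\sum\delta^jw_j$, and its coefficients have the required form. Uniqueness in (4.3) gives
$$
\sum_j\delta^jP_j(s)=\sum_j\delta^j\theta^{1-j}P_j(0).
$$
For even $\ell$, the leading term of $P_\ell$ in $s$ is thus $\binom{1/2}{\ell/2}s^\ell\ne0$. For odd $\ell\ge3$, the coefficient of $s^{\ell-3}$ is $\pm P_3(0)$.

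Now set $s=0$ and calculate modulo operators of order at most one applied to $b$. Then $w_2\equiv\frac12\zeta e^{-\zeta}\Delta_\Gamma b$. The right side of (4.3) for $j=3$ is congruent to
$$
e^{-\zeta}\big(\mathcal H(2\zeta-1)\Delta_\Gamma+\zeta\Delta^{(1)}\big)b .
$$
By (4.4), $P_3(0)\equiv-\frac14\Delta^{(1)}$. The principal symbol of $\Delta_\nu$ is $-|(I-\nu S)^{-1}\xi|^2$, so that of $P_3(0)$ is $\frac12\langle S\xi,\xi\rangle$.

At a point of $\Gamma$ farthest from the origin, $S$ is positive definite. Hence $P_3(0)\ne0$ and $P_1=-\mathcal H\ne0$. ∎

## 5. Proof of Theorem 2

In this section $s$ ranges over the half-plane $\operatorname{Re}s>c_0\varepsilon^2$. On the eigenspace of $-\Delta_\Gamma$ with eigenvalue $\xi^2$, put $X=|\delta|(\kappa^2+\xi^2)^{1/2}$. On that eigenspace, $[b]_k=X^k\|b\|_0$.

**(a)** For $\operatorname{Re}z\ge0$,
$$
|\phi(z)|\le C(1+|z|)^{-q},\qquad|\phi(z)-1|\le C\min(1,|z|)^q .
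$$
Both arguments of $\phi$ in (1.4) have positive real part, and their moduli add up to $MX^2$. Hence
$$
|\Phi|\le C(1+MX^2)^{-q},\qquad |\Phi-1|\le C\min(1,MX^2)^q .
$$
Since $2q\ge\ell$, it follows that
$$
|\Phi|\le CM^{-i/2}X^{-i},\qquad|\Phi-1|\le CM^{i/2}X^i\qquad(0\le i\le\ell), \tag{5.1}
$$
with $C$ independent of $M$.

By (5.1) and (4.1) with $k=-i$,
$$
\|\Phi\,\delta^iP_ib\|_0\le CM^{-i/2}[\delta^iP_ib]_{-i}\le CM^{-i/2}\|b\|_0 .
$$
Thus $\|K\|\le2/3$ for large $M$.

The function $\phi(z)$ is a polynomial in $(1+z)^{-1}$ divisible by $(1+z)^{-q}$. So $\Phi$ is holomorphic as a map from $H^{-2q}(\Gamma)$ to $L^2(\Gamma)$, and $K$ is holomorphic on $L^2(\Gamma)$. This proves (A1).

For $1\le j\le\ell$, write
$$
K-Q_j=\sum_{1\le i<j}(\Phi-1)\delta^iP_i+\sum_{j\le i<\ell}\Phi\,\delta^iP_i .
$$
By (5.1), the multiplier in front of $\delta^iP_i$ is $O(X^{j-i})$ in both sums. By (4.1), $K-Q_j$ has weight $j$, uniformly in $s$. This proves (A2). Using $|\Phi-1|\le CX^{\ell+1-i}$ instead, we also obtain
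$$
K-Q_\ell\ \text{ has weight }\ell+1. \tag{5.2}
$$
The stability estimate is Lemma 4(a) with $\sigma=1/(2t)$.

**(b)** The three conditions correspond to
$$
K=-\delta\mathcal H,\qquad K=-\frac{\delta\mathcal H}{1+\delta\mathcal H},\qquad K=-\delta\mathcal H+\delta^2\mathcal C+\frac12\,\frac z{1+z},
$$
where $z=\delta^2(s^2-\Delta_\Gamma)$. On each eigenspace $z=\varepsilon^2s+\varepsilon^2\xi^2/s$, so $\operatorname{Re}z>0$ and $|z|\le X^2$. Therefore
$$
\Big|\frac z{1+z}\Big|\le\min(1,X,X^2),\qquad\Big|\frac z{1+z}-z\Big|\le X^3 .
$$
Since $|\delta|^2<1/c_0$, (A1) holds in all three cases for large $c_0$.

Property (A2) follows from these bounds, (1.2) and (4.1). For the second condition we also use that $K+\delta\mathcal H=\delta^2\mathcal H^2/(1+\delta\mathcal H)$, and that $(1+\delta\mathcal H)^{-1}$ is uniformly bounded in $C^1(\Gamma)$. ∎

**Remark.** A plain truncation can be unstable. Truncating the inverse series at third order gives the condition
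$$
\hat u+\delta\big(1-\delta P_1+\delta^2(P_1^2-P_2)\big)\partial_n\hat u=0 .
$$
Outside the unit ball of $\mathbb R^3$, the mode $e^{s(t-|x|)}/|x|$ satisfies it when
$$
1+(s+1)\big(\delta+\delta^2+\delta^3-\tfrac12\delta^3s^2\big)=0 .
$$
For $s=\mu^2/\varepsilon^2$ with $\mu\in[1,2]$, the left side is $1+\mu-\mu^3/2+O(\varepsilon^2)$, which changes sign. So for small $\varepsilon$ there is a finite-energy mode growing at least like $e^{t/\varepsilon^2}$.

## 6. Proof of Theorem 1

Take $\sigma=1/(1+T)$. Then $\sigma>c_0\varepsilon^2$, and $e^{\sigma t}\le e$ for $t\le T$. Put
$$
F=\hat f,\qquad\mathcal F(s)=\|F\|_{L^2(D)}+\kappa^{-m}\|F\|_{H^m(D_a)} .
$$
We have $\eta^2\lesssim\varepsilon^2\kappa$. On the support of $f$, the weight $e^{-\sigma t}$ agrees with a smooth function that is bounded, together with all its derivatives, uniformly in $\sigma$. Plancherel's theorem therefore gives
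$$
\|\eta^{2r}\mathcal F\|_\sigma\lesssim\varepsilon^{2r}\big(\|f\|_{H^r(\mathbb R;L^2(D))}+\|f\|_{H^{r-m}(\mathbb R;H^m(D_a))}\big).
$$
It suffices to bound the error by $\|\eta^{2r}\mathcal F\|_\sigma$.

For a function $v$ on the line $\operatorname{Re}s=\sigma$ with inverse transform $u$, write
$$
\mathcal M(v)=\sup_{0\le t\le T}\|u(t)\|_E .
$$
Let $\Sigma$ be the bounded part of this line where $\eta\le1$. Note that $|\delta|\le1$ on $\Sigma$.

**Step 1: frequencies outside $\Sigma$.** Apply Lemma 4(a) to each of the two problems separately:
$$
\mathcal M\big(\mathbf 1_{\Sigma^c}(\hat u^\varepsilon-\hat u_\ell)\big)\lesssim\|\mathbf 1_{\Sigma^c}\mathcal F\|_\sigma. \tag{6.1}
$$

**Step 2: expansion of the boundary value.** Let $v_0=\hat u_0$ be the solution with zero Dirichlet data, and put $g=-\partial_nv_0$. By Lemma 5 and $\|g\|_k\le\kappa^{k-m}\|g\|_m$,
$$
[g]_k\lesssim\eta^k\mathcal F\qquad(0\le k\le\ell+3). \tag{6.2}
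$$
Define
$$
B_0=I,\qquad B_1=\delta P_1+\delta\Lambda,\qquad B_i=\delta^iP_i\quad(i\ge2).
$$
By (3.4) and (4.1), $B_i$ has weight $i$. Set $b_0=g$ and $b_j=-\sum_{i=1}^jB_ib_{j-i}$ for $1\le j\le\ell$. Then
$$
[b_j]_k\lesssim[g]_{k+j},\qquad\quad\sum_{i+j\le p}B_ib_j=g\quad(0\le p\le\ell). \tag{6.3}
$$

**Step 3: the exact problem.** For $s\in\Sigma$ define
$$
V=v_0+G\Big(\delta\sum_{j\le\ell}b_j\Big)\ \text{ in }D,\qquad\quad
V=\delta\sum_{j\le\ell}W_{\ell-j}b_j+\Pi(\delta\Lambda b_\ell)\ \text{ in }\Omega .
$$
The two traces agree. By (4.5) and (6.3), the normal derivative from inside is
$$
-\sum_{i+j\le\ell}\delta^iP_ib_j+\delta\Lambda b_\ell=-g+\delta\Lambda\sum_{j\le\ell}b_j ,
$$
which is also the normal derivative from outside.

Hence $V-\hat u^\varepsilon$ solves the exact problem (2.1), with only the source $\rho_1=\mathcal LV|_\Omega$. By Lemma 6, (6.3) and (6.2),
$$
\|\rho_1\|_{L^2(\Omega)}\lesssim|\delta|^{-1/2}\big([g]_{\ell+1}+[g]_{\ell+2}+[g]_{\ell+3}\big)\lesssim|\delta|^{-1/2}\eta^{\ell+1}\mathcal F .
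$$
Moreover $\varepsilon|\delta|^{-1/2}=|\delta s|^{1/2}\le\eta^{1/2}$. Lemma 4(b) with $\alpha=\varepsilon^{-2}$ gives
$$
\mathcal M\big(\mathbf 1_\Sigma(V-\hat u^\varepsilon)\big)\lesssim\|\mathbf 1_\Sigma\eta^{\ell+3/2}\mathcal F\|_\sigma. \tag{6.4}
$$

**Step 4: the impedance problem.** If $\ell=0$, put $\widetilde V=v_0$ and $\rho_0=0$. Then (6.6) below is trivial.

Let $\ell\ge1$ and $s\in\Sigma$. Set
$$
\mathcal B=\delta(\Lambda+Y),\qquad R_j=\mathcal B-\sum_{i<j}B_i .
$$
Thus $R_1=K+\delta\Lambda$, and $R_j=K-Q_j$ for $j\ge2$. By (A2) and (3.4),
$$
[R_jb]_k\lesssim[b]_{k+j}\qquad(1\le j\le\ell,\ k=0,1).
$$
By (6.3),
$$
\rho_0:=\mathcal B\sum_{j<\ell}b_j-g=\sum_{j<\ell}R_{\ell-j}b_j,\qquad[\rho_0]_1\lesssim[g]_{\ell+1}. \tag{6.5}
$$
Define
$$
\widetilde V=v_0+G\Big(\delta\sum_{j<\ell}b_j-\delta\rho_0\Big).
$$
Its boundary residual is
$$
(\partial_n+Y)\widetilde V=\rho_0-\mathcal B\rho_0=-R_1\rho_0,
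$$
and $\|R_1\rho_0\|_0\lesssim[\rho_0]_1\lesssim\eta^{\ell+1}\mathcal F$. Since $1/\alpha\le25\eta$, Lemma 4(b) gives
$$
\mathcal M\big(\mathbf 1_\Sigma(\widetilde V-\hat u_\ell)\big)^2\lesssim\|\mathbf 1_\Sigma\eta^{\ell+1}\mathcal F\|_\sigma\,\|\mathbf 1_\Sigma\eta^{\ell+2}\mathcal F\|_\sigma. \tag{6.6}
$$

**Step 5: comparison.** In $D$ we have $V-\widetilde V=G(\delta\beta)$, where $\beta=b_\ell+\rho_0$.

For any $\beta$, the function $G(\delta\beta)$ solves the Neumann problem with $\rho=\delta\Lambda\beta$. Also $\|\delta\Lambda\beta\|_0+\|s\delta\beta\|_0\lesssim[\beta]_1$. So, whenever $\|\kappa^k[\beta]_1\|_\sigma<\infty$ for all $k$, Lemma 4(b) gives
$$
\mathcal M\big(G(\delta\beta)\big)\lesssim\big\|[\beta]_1\big\|_\sigma. \tag{6.7}
$$
In our case $[\beta]_1\lesssim[g]_{\ell+1}$, and therefore
$$
\mathcal M\big(\mathbf 1_\Sigma(V-\widetilde V)\big)\lesssim\|\mathbf 1_\Sigma\eta^{\ell+1}\mathcal F\|_\sigma. \tag{6.8}
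$$

Finally, $\eta^{\ell+1}\le\eta^{2r}$ on $\Sigma$, and $1\le\eta^{2r}$ outside $\Sigma$. Combining (6.1), (6.4), (6.6) and (6.8) gives $\mathcal M(\hat u^\varepsilon-\hat u_\ell)\lesssim\|\eta^{2r}\mathcal F\|_\sigma$. ∎

## 7. Proof of Theorem 3

Now $T$ and $\sigma=1/(1+T)$ are fixed. We use pulses that hit $\Gamma$ at normal incidence. Since $2\partial_\nu J^{-1/2}+hJ^{-1/2}=0$, any smooth functions $\vartheta(y)$ and $w(\nu)$ satisfy
$$
\Delta(\vartheta J^{-1/2}w)=\vartheta J^{-1/2}w''+w\,\Delta(\vartheta J^{-1/2}). \tag{7.1}
$$
Fix $0\ne p_0\in C_c^\infty(2a,3a)$, and let $p(t)=p_0(t)e^{i\omega t}$ with $\omega\ge1$. Since $\hat p(s)=\hat p_0(s-i\omega)$, we have $\||s|^k\hat p\|_\sigma\le C_k\omega^k$ for all real $k\ge0$.

### Part (a)

Let $\omega=\mu/\varepsilon^2$, where $\mu\ge1$ will be fixed later. The constants $c,C$ below do not depend on $\mu$ or $\varepsilon$. Put
$$
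\lambda=s\Big(1+\frac1{\varepsilon^2s}\Big)^{1/2},\qquad\Theta_\varepsilon=\frac{s-\lambda}{s+\lambda}.
$$
For $\operatorname{Re}s>0$, both $\lambda$ and $\lambda/s$ have positive real part. Hence $\Theta_\varepsilon$ is holomorphic there, and
$$
|\Theta_\varepsilon|\le1,\qquad|\Theta_\varepsilon|=\frac{|1-\lambda^2/s^2|}{|1+\lambda/s|^2}\le\frac1{\varepsilon^2|s|}. \tag{7.2}
$$
For $\Theta\in\{-1,1,\Theta_\varepsilon\}$ define, in $D$,
$$
U_\Theta=\chi(\nu)J^{-1/2}\big(p(t-\nu)+(\Theta(\partial_t)p)(t+\nu)\big),\qquad
f=-J^{-1/2}(2\chi'\partial_\nu+\chi'')\big(p(t-\nu)\big).
$$
Then $f\in C_c^\infty((0,\infty)\times D)$, it vanishes in $D_a$, and $\|f\|_{H^r(\mathbb R;L^2)}\le C\omega^{1+r}$.

By (7.1), $(\partial_t^2-\Delta)U_\Theta-f$ is a sum of two terms. One is bounded in $\|\cdot\|_\sigma$. The other comes from derivatives of $\chi$ meeting the reflected pulse, and it vanishes for $t\le3a$. By Lemma 4(a), these two terms contribute $O(1)$ to the energy norm at time $3a$. We now compare $U_\Theta$ with the true solutions.

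*Dirichlet condition.* The function $U_{-1}$ vanishes on $\Gamma$. Hence $\|(u_0-U_{-1})(3a)\|_E\le C$.

*Impedance condition.* On $\Gamma$ we have $\rho:=(\partial_n+Y)\hat U_1=2\hat p\,(\mathcal H+Y1)$. By (A1),
$$
\|\rho\|_\sigma\le C\omega^{1/2}/\varepsilon=C\mu^{-1/2}\omega,\qquad\|\rho/\alpha\|_\sigma\le C\omega .
$$
By Lemma 4(b), $\|(u_\ell-U_1)(3a)\|_E\le C(1+\mu^{-1/4}\omega)$.

*Exact problem.* Extend $\hat U_{\Theta_\varepsilon}$ into $\Omega$ by $\chi J^{-1/2}(1+\Theta_\varepsilon)e^{-\lambda\nu}\hat p$. The values and normal derivatives match on $\Gamma$, because $s(1-\Theta_\varepsilon)=\lambda(1+\Theta_\varepsilon)$.

Since $\mathcal L=\lambda^2-\Delta$, (7.1) bounds the residual in $\Omega$ by $C(1+|\lambda|)|\hat p|$. As $|\lambda|\le|s|+\varepsilon^{-2}$, this has weighted norm at most $C\omega$. By Lemma 4(b),
$$
\|(u^\varepsilon-U_{\Theta_\varepsilon})(3a)\|_E\le C(1+\varepsilon\omega).
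$$

*Conclusion.* Integrating over $D_a$ and using (7.2), we get
$$
\|(U_{\Theta_\varepsilon}-U_{\pm1})(3a)\|_E\ge|\Gamma|^{1/2}\big\|\big(\Theta_\varepsilon(\partial_t)p\mp p\big)'\big\|_{L^2(2a,3a)}\ge c\,\omega-C-C\omega/\mu .
$$
Therefore
$$
\|(u^\varepsilon-u_\ell)(3a)\|_E\ge c\,\omega-C\big(1+\varepsilon\omega+\mu^{-1/4}\omega\big).
$$
Fix $\mu$ large. For small $\varepsilon$, the right side is at least $c\omega/2$. Dividing by the norm of $f$ gives
$$
\operatorname{Err}_r(\varepsilon)\ge c'\omega^{-r}=c'\mu^{-r}\varepsilon^{2r}.
$$

### Part (b)

The upper bound follows from Theorem 1. In view of (a), it remains to find one fixed source $f$, smooth, compactly supported and vanishing in $D_a$, whose error is at least $c\,\varepsilon^{\ell+1}$.

*The leading term of the error.* Fix any such $f$. Then $\mathcal F$ decreases rapidly, so $\|\eta^k\mathcal F\|_\sigma=O(\varepsilon^k)$ for every $k\ge0$. The contributions (6.1), (6.4) and (6.6) to the error are thus $O(\varepsilon^{\ell+3/2})$.

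Let $\ell\ge1$. For $1\le j<\ell$, the operator $R_j-B_j=R_{j+1}$ has weight $j+1$. By (5.2), the operator $R_\ell-B_\ell+\delta^\ell P_\ell=K-Q_\ell$ has weight $\ell+1$. Insert these facts in (6.5), and use $\sum_{j<\ell}B_{\ell-j}b_j=-b_\ell$. We get
$$
\beta=b_\ell+\rho_0=-\delta^\ell P_\ell\,g+\beta',\qquad[\beta']_1\lesssim[g]_{\ell+2}\lesssim\eta^{\ell+2}\mathcal F .
$$
For $\ell=0$ we simply have $\beta=P_0g$.

Outside $\Sigma$ we have $[\delta^\ell P_\ell g]_1\lesssim\eta^{\ell+2}\mathcal F$, so the main term may be extended to the whole line at a cost $O(\varepsilon^{\ell+2})$. By (6.7),
$$
\sup_{0\le t\le T}\|(u^\varepsilon-u_\ell-\varepsilon^{\ell+1}u_*)(t)\|_E=O(\varepsilon^{\ell+3/2}),\qquad
\hat u_*=\pm s^{-(\ell+1)/2}G(P_\ell\,g). \tag{7.3}
$$
The sign is $+$ only for $\ell=0$. The function $u_*$ is independent of $\varepsilon$.

Let $\check g=-\partial_nu_0$. The trace of $u_*$ is $\pm\partial_t^{-(\ell+1)/2}P_\ell(\partial_t)\check g$. It is smooth in time and vanishes for $t\le0$. If $\|u_*(t)\|_E=0$ on $[0,T]$, this trace is constant in time there, hence zero. Applying the causal operator $\partial_t^{(\ell+1)/2}$ then gives $P_\ell(\partial_t)\check g=0$ for $t<T$. We choose $f$ so that this fails.

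*Choice of the source.* By Lemma 7, $P_\ell$ has a leading term $s^k\mathcal D$ in $s$, with $\mathcal D\ne0$. Choose $\vartheta\in C^\infty(\Gamma)$ with $\mathcal D\vartheta\ne0$, and put
$$
w=p(t-\nu)-p(t+\nu),\qquad U=\vartheta J^{-1/2}\chi w,\qquad f=-\vartheta J^{-1/2}(2\chi'\partial_\nu+\chi'')w\quad\text{in }D .
$$
This $f$ lies in $C_c^\infty((0,\infty)\times D)$ and vanishes in $D_a$. Also $U=0$ on $\Gamma$, and (7.1) gives $\|(\partial_t^2-\Delta)U-f\|_\sigma\le C$ uniformly in $\omega$. By (3.2),
$$
\|\check g-2\vartheta p'\|_\sigma\le C .
$$
Pair $P_\ell(\partial_t)\check g$ with $p\,\mathcal D\vartheta$. In the contribution of $\check g-2\vartheta p'$, move all derivatives onto the test function. This gives
$$
\int_{\mathbb R}\int_\Gamma P_\ell(\partial_t)\check g\ \overline{p\,\mathcal D\vartheta}\,dy\,dt
=2(i\omega)^{k+1}\|p_0\|_{L^2}^2\|\mathcal D\vartheta\|_{L^2(\Gamma)}^2+O(\omega^k).
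$$
Fix $\omega$ so large that this is nonzero. Since $p$ is supported in $(0,T)$, we conclude that $\sup_{0\le t\le T}\|u_*(t)\|_E>0$. By (7.3), $\operatorname{Err}_r(\varepsilon)\ge c\,\varepsilon^{\ell+1}$ for small $\varepsilon$. ∎
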